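\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\refpart}[1]{{\it (#1)}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\KG}{\Lambda}
\newcommand{\XX}{{\cal X}}
\newcommand{\EE}{{\cal E}}
\newcommand{\GG}{{\cal G}}
\newcommand{\HH}{{\cal H}}
\newcommand{\LL}{{\cal L}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propose}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

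\newcommand{\hpg}[5]{{}_{#1}\mbox{\rm F}_{\!#2}\!
  \left(\left.{#3 \atop #4}\right| #5 \right) }
\newcommand{\hpgo}[2]{{}_{#1}\mbox{\rm F}_{\!#2}}

\title{Klein's theorem in order three, and the impossibility of solving
the sextic by $\hpgo32$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Klein, algebraic solutions of second order linear differential equations
are given by a few standard $\hpgo21$-functions.
This article settles the corresponding question in order three,
with radicals, quadratures and compositions of any depth allowed.
Hypergeometric functions of order at most three suffice for all finite projective
monodromy groups except the Valentiner group $A_6$. For that group they do not suffice,
even with arbitrary complex parameters, and no other $A_6$-covering with three branch points
can replace them. As an application, the general sextic cannot be solved by any of these means.
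The proof is by reduction modulo 2 and 5.
\end{abstract}

\section{Introduction}

A linear differential equation with algebraic solutions is conveniently solved
by relating it to a standard hypergeometric equation.
In order two this is always possible, by Klein's pull-back theorem \cite{Klein77}.
In order three, two standard functions are
\begin{equation} \label{eq:standard}
\hpg21{\!-\frac1{60},\,\frac{19}{60}}{\frac45}{z}, \qquad
\hpg32{\!-\frac1{42},\,\frac{13}{42},\,\frac{9}{14}}{\frac47,\;\frac67}{z}.
\end{equation}
Their differential equations have the projective monodromy groups $A_5$ and
$\KG=\PSL(2,\FF_7)$. The quotients of solutions parametrize, respectively, the icosahedral line
and Klein's quartic curve. Explicit Darboux evaluations of the second function are given by
Vidunas \cite{Vid18}. Klein \cite{Klein79} showed that any algebraic equation with the Galois
group $\KG$ is reduced to the quartic curve by an accessory equation of degree four, thus by radicals.

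There is one more primitive non-solvable finite subgroup of $\PGL(3,\CC)$,
the {\em Valentiner group} $A_6$. It is the projective monodromy group of
$\hpgo32$-functions as well \cite[Table 8.3]{BeuHeck}, and its invariant sextic curve is
uniformized by the triangle group $(2,4,5)$; see \cite{Fricke}.
The known versions of Klein's theorem for this group have a cost.
Berkenbosch \cite{Berk} uses infinitely many standard equations.
Sanabria \cite{Sanabria} uses a single hypergeometric equation, but has to extend the coefficient field
by an equation whose degree is that of an invariant curve.
For the Valentiner group this is a sextic equation, which is the very problem to be solved.
The same difficulty appears in Klein's treatment \cite{Klein05} of the general sextic.
With the help of what he calls {\em lower} accessory irrationalities he reaches a problem
with two parameters. Hilbert \cite{Hilbert} conjectured that algebraic functions
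of one variable cannot solve the general sextic.

The main result of this article is that the difficulty cannot be avoided.
We say that a function is {\em expressible} by a set of linear differential equations
if it is obtained from rational functions by finitely many of these operations, in any order:
arithmetic operations, differentiation, integration, exponentiation, solving algebraic equations
whose Galois group does not involve $A_6$, and substitution into solutions of the given equations.
Radicals and arbitrary quintic equations are thus allowed.
The precise definition is in \S \ref{sec:towers}.
Let $\HH$ denote the set of hypergeometric equations of order at most three, that is, the equations for
$\hpgo{r}{s}$-functions with $r\le s+1\le 3$ and arbitrary complex parameters.

\begin{theorem} \label{th:main}
For a finite group $\Gamma\subset\PGL(3,\CC)$, the following statements are equivalent:
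\begin{enumerate}
\item[\refpart{i}] $\Gamma$ is not the Valentiner group.
\item[\refpart{ii}] Every third order equation over $\CC(z)$ with algebraic solutions and
the projective monodromy group $\Gamma$ can be solved by radicals and at most one substitution
into the solutions of an equation for $(\ref{eq:standard})$.
\item[\refpart{iii}] Every such equation has a non-zero solution that is expressible by $\HH$.
\end{enumerate}
\end{theorem}

The implication \refpart{i}$\Rightarrow$\refpart{ii} is essentially due to Klein.
The new part is that \refpart{iii} fails for the Valentiner group.
For example, the algebraic function $x(z)$ defined by
\begin{equation} \label{eq:belyi}
(x^2+5x-5)^3=729\,z\,x
\end{equation}
has the monodromy group $A_6$ and branches only over $0,1,\infty$.
It is not expressible by $\HH$, although $\HH$ contains equations with
the same projective monodromy group.

One might hope for a better standard equation among the non-hypergeometric equations
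with three singular points (as in \cite{vdPutU}), possibly of higher order. There is none.

\begin{theorem} \label{th:triangle}
There is a third order equation $E_0$ over $\CC(z)$, with algebraic solutions and the projective
monodromy group $A_6$, that has the following property.
For any Galois covering $X\to\PP^1$ with the group $A_6$ and three branch points,
no non-zero solution of $E_0$ is expressible by the algebraic functions in $\CC(X)$.
\end{theorem}

As an application, we prove Hilbert's sextic conjecture for these classes of functions.

\begin{theorem} \label{th:sextic}
The general equation of degree six cannot be solved by a finite formula composed of
radicals, roots of equations of degree at most five, and either
\begin{enumerate}
\item[\refpart{a}] $\hpgo{r}{s}$-functions with $r\le s+1\le 3$ and arbitrary complex parameters; or
\item[\refpart{b}] the algebraic functions on a Galois covering of $\PP^1$
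with the group $A_6$ and three branch points.
\end{enumerate}
\end{theorem}

Let $\LL$ denote the set of all linear differential equations over $\CC(z)$, of any order,
whose differential Galois group has a group of components that does not involve $A_6$.
The negative statements in all three theorems remain true if substitutions into solutions
of the equations in $\LL$ are allowed in addition.
Hilbert's conjecture itself concerns all algebraic functions of one variable,
and it is not proved here; see Remark \ref{rm:limits}.

Galois groups alone cannot give these results, since the allowed functions have
the same monodromy as the functions to be expressed. The same applies to the monodromy
obstructions of topological Galois theory \cite{Khov}.
In the language of Farb, Kisin and Wolfson \cite{FKW}, Theorem \ref{th:sextic}\refpart{b} implies that no
$A_6$-covering with three branch points is versal up to solvable accessory irrationalities.
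The closest lower bounds known to us are those of Farb and Wolfson \cite{FW25}.
They apply to arbitrary curves, but allow only one accessory equation of bounded degree.
Here the curves are restricted, while the accessory irrationalities have unbounded degree and depth.

The proof has these three steps:
\begin{enumerate}
\item Transcendental functions are removed. Of a substituted differential equation,
only the finite covering defined by the components of its Galois group matters; see \S \ref{sec:formulas}.
This is a theorem of Liouville type, close in spirit to the Ax--Schanuel theorem in \cite{BCFN}.
\item A $p$-adic absolute value whose decomposition group involves $A_6$ survives all operations,
provided the substituted coverings have no such absolute value; see \S \ref{sec:obstr}.
The use of non-solvable decomposition groups goes back to P\'al's curves without solvable points \cite{Pal}.
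Reduction of formulas modulo $p$ appears in Reichstein's work \cite{Reich} on resolvent degree.
\item Every $A_6$-covering with three branch points lacks an invariant absolute value
either for $p=2$ or for $p=5$; see \S \ref{sec:a6}.
This belongs to the reduction theory of three-point coverings \cite{Ray99}, \cite{Wewers},
though we need only its most classical tools.
\end{enumerate}

\section{Preliminaries}

Section \ref{sec:lower} introduces lower groups.
Section \ref{sec:towers} defines expressible functions.
Section \ref{sec:degen} defines the $p$-adic property of coverings that is the obstruction.
Section \ref{sec:sextics} presents the sextic polynomials that serve as counterexamples.
For Picard--Vessiot theory we refer to \cite[Chapters 1, 2]{vdPS}.

\subsection{Lower groups}
\label{sec:lower}

A finite group is called {\em lower} if none of its subquotients is isomorphic to $A_6$.
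Subgroups and quotients of lower groups are lower. So are extensions of lower groups,
because $A_6$ is simple. Solvable groups, $S_5$, $\KG$ and the proper subgroups of $A_6$ are lower.
The only subgroups of $S_6$ that are not lower are $A_6$ and $S_6$.

By the classification of finite linear groups \cite{Blich}, a finite subgroup of $\GL(n,\CC)$ with $n\le3$
has a solvable normal subgroup whose quotient is trivial, $A_5$, $\KG$ or $A_6$.
The last case occurs only when $n=3$ and the projective image is the Valentiner group.
In all other cases the group is lower.
The Valentiner group acts irreducibly on the Lie algebra $\mathfrak{sl}_3$.
By the character table of $A_6$, its elements of order 3, 4 or 5
have fixed spaces of dimension 2 there.

\subsection{Towers}
\label{sec:towers}

All functions below are meromorphic on a disc, which we shrink whenever necessary.
\begin{definition} \label{df:tower}
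Let $\EE$ be a set of linear differential equations over $\CC(z)$.
An {\em $\EE$-tower} is a field $K=K_m$ at the end of a chain
$\CC(z)=K_0\subset K_1\subset\cdots\subset K_m$ of differential fields,
where each $K_{i+1}$ is obtained from $K_i$ by adjoining one of the following:
\begin{enumerate}
\item[\refpart{a}] all roots of a polynomial over $K_i$ with a lower Galois group;
\item[\refpart{b}] an integral of an element of $K_i$, or the exponential of such an integral;
\item[\refpart{c}] the functions $y^{(k)}(t)$, $k\ge0$, for all local solutions $y$ of an equation
$E\in\EE$ and some non-constant $t\in K_i$.
\end{enumerate}
A function is {\em expressible by $\EE$} if it lies in an $\EE$-tower.
\end{definition}
Each step is a Picard--Vessiot extension.
Substitution into the algebraic functions on a Galois covering $X\to\PP^1$ is a step of type \refpart{c},
since $\CC(X)$ is the Picard--Vessiot field of an equation $E_X$.

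Let $E$ be an equation over $\CC(z)$ with the Picard--Vessiot field $M$ and the Galois group $\GG$.
The algebraic closure of $\CC(z)$ in $M$ is the function field of a Galois covering
\begin{equation}
X_E\longrightarrow\PP^1
\end{equation}
with the group $\GG/\GG^\circ$. It branches only over singular points of $E$.
The set $\LL$ consists of the equations for which $\GG/\GG^\circ$ is lower.

\subsection{Degenerate coverings}
\label{sec:degen}

Let $p$ be a prime, let $\CC_p$ be the completed algebraic closure of $\QQ_p$,
and let $\kappa=\overline{\FF}_p$ be its residue field.
A field isomorphism $\iota:\CC\to\CC_p$ gives an absolute value on $\CC$.
By a {\em place} of a field containing $\CC$ we mean a non-archimedean absolute value
that extends this one. The {\em decomposition group} of a place of a Galois extension
is its stabilizer in the Galois group. It is also the Galois group of the extension of completions.

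\begin{definition}
A Galois covering $X\to\PP^1$, or its function field, is {\em degenerate at $p$} if,
for every $\iota$, the decomposition groups of all places of $\CC(X)$ are lower.
\end{definition}

Coverings with a lower Galois group are degenerate at all primes.
A covering with the group $A_6$ is degenerate at $p$ precisely when it has no $A_6$-invariant place.

\subsection{Two sextics}
\label{sec:sextics}

Consider the polynomials
\begin{equation}
P_0=(x^2+x+1)^3-z\,x, \qquad P_1=(x^2+5x-5)^3-729\,z\,x.
\end{equation}
They are congruent modulo 2.

\begin{lemma} \label{th:witness}
Let $p\in\{2,5\}$. Suppose that $P\in\CC[x,z]$ is a monic sextic in $x$,
and that for some $\iota$ it has integral coefficients and the same reduction as $P_0$.
Then the splitting field of $P$ over $\CC(z)$ has a place whose decomposition group contains $A_6$.
\end{lemma}
\begin{proof}
Take a place over the Gauss norm of $\CC_p(z)$. By Hensel's lemma,
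it is enough to show that the map $\varphi=(x^2+x+1)^3/x$ over $\kappa$
is separable, and that its monodromy group contains $A_6$. Separability follows from
\begin{equation} \label{eq:dphi}
\frac{d\varphi}{dx}=\frac{(x^2+x+1)^2\,(5x^2+2x-1)}{x^2}.
\end{equation}
The poles of $\varphi$ have the orders 5 and 1.
Hence the monodromy group contains a 5-cycle, and is doubly transitive.
For $p=2$ we have
\[
\varphi-1=\frac{(x+1)^3\,(x^3+x+1)}{x},
\]
so the group contains a 3-cycle.
For $p=5$ the only finite critical point with $\varphi\neq0$ is $x=3$. It is simple,
so the group contains a transposition. In both cases the group contains $A_6$, by Jordan's theorem.
\end{proof}

The identity
\begin{equation}
(x^2+5x-5)^3-729\,x=(x+1)^3\,(x^3+12x^2+21x-125)
\end{equation}
shows that (\ref{eq:belyi}) is a Belyi map with the branching pattern $[3^2/3\,1^3/5\,1]$.
Its local monodromies are even permutations.
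Therefore the splitting field of $P_1$ is an $A_6$-covering with three branch points,
and it is not degenerate at 2.

By (\ref{eq:dphi}) in characteristic 0, at most two local monodromies of $P_0$ are odd permutations.
Thus the subfield fixed by $A_6$ in its splitting field has genus 0.
This gives an $A_6$-covering $X_0\to\PP^1$ that is degenerate neither at 2 nor at 5.

The monodromy of $X_0$ can be lifted to the group $3.A_6\subset\SL(3,\CC)$,
as the fundamental group of a punctured sphere is free.
The Riemann--Hilbert correspondence and a choice of a cyclic vector then give
a third order Fuchsian equation $E_0$, possibly with apparent singularities.
Its solutions are algebraic, its projective monodromy group is the Valentiner group,
and its Picard--Vessiot field contains $\CC(X_0)$. That field is not degenerate at 2 or 5 either,
because decomposition groups map onto the decomposition groups of a Galois subextension.

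\section{Formulas and their reduction}
\label{sec:formulas}

\subsection{Transcendental substitutions}

The following lemma says that an equation with a simple connected Galois group
cannot acquire a new finite Galois group in a tower.

\begin{lemma} \label{th:simple}
Let $X\to\PP^1$ be a covering, and let $N$ be a Picard--Vessiot extension of $\CC(X)$
whose Galois group $S$ is connected and simple, with trivial center.
Let $K$ be obtained from $\CC(z)$ by finitely many Picard--Vessiot extensions.
Realize $\CC(X)\subset N$ as fields of functions by substituting a non-constant $t\in K$ for the variable,
and assume that $\CC(X)\subset K$. Then $KN$ is equal to $K$, or is purely transcendental over $K$.
\end{lemma}
\begin{proof}
The field $N$ is the function field of an $S$-torsor over $\CC(X)$.
The torsor is trivial because $\CC(X)$ is a $C_1$-field \cite[Theorems 1.28, A.53]{vdPS},
and $S$ is a rational variety. So $N$ is generated over $\CC(X)$ by $\dim S$ elements.
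If $\Gal(KN/K)=S$, these elements are algebraically independent over $K$.
It is therefore enough to prove that $\Gal(KN/K)$ is trivial or equal to $S$.

Let $\CC(z)=K_0\subset\cdots\subset K_m=K$ be the given chain,
and let $j$ be the least index such that $t$ is algebraic over $K_j$.
For $i\ge j$ put $K'_i=K_i\,\CC(X)$ and $H_i=\Gal(K'_iN/K'_i)$.
Since $K'_{i+1}$ is a Picard--Vessiot extension of $K'_i$, the group $H_{i+1}$ is normal in $H_i$.
As $S$ is simple, it suffices to prove that $H_j=S$.
Let $\Omega$ be the algebraic closure of $K_j$. The Galois group over $\Omega$ is
the identity component $H$ of $H_j$. If $j=0$ then $\Omega$ is algebraic over $\CC(X)$, and $H=S$.

Assume that $j>0$, and write $\partial=d/dz$.
The Lie algebra of $\GG=\Gal(K_j/K_{j-1})$ acts on $K_j$ by derivations
that vanish on $K_{j-1}$ and commute with $\partial$. They extend uniquely to $\Omega$.
If all of them vanished on $t$, they would vanish on the coefficients of its minimal polynomial over $K_j$.
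These coefficients would be fixed by $\GG^\circ$, hence algebraic over $K_{j-1}$,
contrary to the choice of $j$. The Lie algebra of a linear algebraic group is spanned by
the Lie algebras of its closed one-dimensional subgroups.
So there is a derivation $D$, tangent to a connected one-dimensional subgroup $U\subset\GG$,
with $Dt\neq0$. The kernel $k$ of $D$ in $\Omega$ is algebraically closed and contains $K_j^U$,
and $K_j$ has transcendence degree one over $K_j^U$.
Consequently $\Omega$ is the algebraic closure of $k(t)$, and $D=(Dt)\,d/dt$.

Suppose that $H\neq S$. By Chevalley's theorem, $H$ is the stabilizer of a line in
a representation of $S$. After projecting to a suitable irreducible constituent, we obtain
an irreducible representation $V$ of dimension $n>1$ with an $H$-stable line.
Let $\chi$ be the character of $H$ on this line. Let $dY/dt=AY$ be the differential system
over $\CC(X)$ that corresponds to $V$. The two operators
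\begin{equation}
\nabla_{\!\partial}=\partial-(\partial t)\,A, \qquad \nabla_{\!D}=D-(Dt)\,A
\end{equation}
on $W=\Omega^n$ commute. The differential module $(W,\nabla_{\!\partial})$
corresponds to the restriction of $V$ to $H$.
The module $(W,\nabla_{\!D})$ is obtained from the system over $\CC(X)$ by extending the constants to $k$
and passing to the algebraic closure. These operations preserve the connected Galois group $S$,
so $(W,\nabla_{\!D})$ is irreducible.

Let $W_1\neq0$ be the largest $\nabla_{\!\partial}$-submodule of $W$
all of whose composition factors correspond to $\chi$.
The operator $\nabla_{\!D}$ induces an $\Omega$-linear map $W_1\to W/W_1$
that commutes with $\nabla_{\!\partial}$. All composition factors of the image correspond to $\chi$,
so the image is zero by maximality of $W_1$.
Thus $W_1$ is stable under $\nabla_{\!D}$, and $W_1=W$.
The determinant of $V$ is trivial, hence $\chi^n=1$. Since $H$ is connected, $\chi=1$.
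Therefore the kernel of $\nabla_{\!\partial}$ in $W$ is a non-zero finite-dimensional space over $\CC$.
The operator $\nabla_{\!D}$ acts $\CC$-linearly on it.
An eigenvector spans a one-dimensional submodule of $(W,\nabla_{\!D})$, which is a contradiction.
\end{proof}

\begin{theorem} \label{th:refine}
Every $\EE$-tower can be reached from $\CC(z)$ by a finite chain of field extensions $K\subset K'$
of these kinds:
\begin{enumerate}
\item[\refpart{i}] $K'=K(s)$, with $s$ transcendental over $K$;
\item[\refpart{ii}] $K'$ is a Galois extension of $K$ with a lower group;
\item[\refpart{iii}] $K'=K\,\CC(X_E)$ for some $E\in\EE$, where a non-constant $t\in K$
is substituted for the variable.
\end{enumerate}
\end{theorem}
\begin{proof}
A Picard--Vessiot extension with a solvable Galois group is a chain of extensions
with the groups $\mathbb{G}_a$, $\mathbb{G}_m$ or finite cyclic groups.
These are of the kinds \refpart{i} and \refpart{ii}.
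This takes care of the steps \refpart{b} in Definition \ref{df:tower}.
The steps \refpart{a} are of the kind \refpart{ii}.

Consider a step $K\subset KM$ of type \refpart{c}. Here $M$ is the Picard--Vessiot field of $E$
with $t$ substituted for the variable. Let $\GG=\Gal(M/\CC(t))$.
First adjoin $\CC(X_E)=M^{\GG^\circ}$.
The group $\GG^\circ$ has a closed solvable normal subgroup $R$ such that
$\GG^\circ/R=S_1\times\cdots\times S_\ell$, with connected simple factors that have trivial centers.
The field $M^R$ is the compositum of Picard--Vessiot extensions $N_1,\ldots,N_\ell$ of $\CC(X_E)$
with these groups. Adjoin them one at a time.
Each of these steps is a Picard--Vessiot extension, so Lemma \ref{th:simple} applies to all of them.
The remaining extension $KM^R\subset KM$ has a solvable Galois group, namely a subgroup of $R$.
\end{proof}

\subsection{The obstruction}
\label{sec:obstr}

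\begin{theorem} \label{th:obstr}
Suppose that the coverings $X_E$ are degenerate at $p$ for all $E\in\EE$.
Let $L$ be a finite Galois extension of $\CC(z)$ that is not degenerate at $p$.
Then for any $\EE$-tower $K$, the group $\Gal(LK/K)$ is not lower.
\end{theorem}
\begin{proof}
Fix an isomorphism $\iota$ for which $L$ has a place with a non-lower decomposition group.
We follow the chain of Theorem \ref{th:refine}. Suppose that $LK$ has a place $w$
whose decomposition group $\Delta\subset\Gal(LK/K)$ is not lower.
We show that the same holds for the next field $K'$.

In the case \refpart{i}, extend $w$ to $LK(s)$ by the Gauss norm
$\left|\sum a_is^i\right|=\max|a_i|$. This place is invariant under $\Delta$.

In the cases \refpart{ii} and \refpart{iii}, extend $w$ to $LK'$ in any way.
The decomposition group $\Delta'\subset\Gal(K'/K)$ of its restriction to $K'$ is lower.
This is clear in the case \refpart{ii}. In the case \refpart{iii}, the group $\Delta'$
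acts faithfully on $\CC(X_E)$ over $\CC(t)$ and fixes the restricted place,
so it is lower by the hypothesis on $X_E$.
Now pass to completions. There we have two Galois extensions of the same field,
with the groups $\Delta$ and $\Delta'$. The new decomposition group in $\Gal(LK'/K')$
is therefore a normal subgroup of $\Delta$, and the quotient is also a quotient of $\Delta'$.
Since extensions of lower groups are lower, the new decomposition group is not lower.
\end{proof}

\section{Coverings with the group $A_6$}
\label{sec:a6}

In this section $G=A_6\cong\PSL(2,\FF_9)$ and $\widetilde{G}=\SL(2,\FF_9)$.
Let $X\to\PP^1$ be a Galois covering with the group $G$, branched over $0,1,\infty$.
Let $\sigma_1,\sigma_2,\sigma_3$ be its local monodromies, with $\sigma_1\sigma_2\sigma_3=1$.
Their orders $e_1,e_2,e_3$ are at most 5.
If all $e_i$ are odd, then each $\sigma_i$ has a unique lift of odd order to $\widetilde{G}$,
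and the product of the lifts is $\pm1$. This is the lifting invariant studied by Serre \cite{Serre90a}.

We call $X$ a {\em spin covering} if all $e_i$ are odd and the product is $+1$.
For odd $e_i$, the second condition means that $X$ has an unramified double covering
that is a $\widetilde{G}$-covering of $\PP^1$ lifting the given $G$-covering.

\begin{theorem} \label{th:reduction}
If $X$ is not a spin covering, then it is degenerate at $2$.
If $X$ is a spin covering, then it is degenerate at $5$.
\end{theorem}

The two statements are proved in \S \ref{sec:p2} and \S \ref{sec:p5}.

\subsection{The residual covering}
\label{sec:residual}

Let $p\in\{2,5\}$. We regard $X$ as a curve over $\CC_p$, and suppose that it has a $G$-invariant place $w$.
Inertia groups are solvable, and they are normal in decomposition groups.
So the inertia group of $w$ is trivial, and $G$ acts faithfully on the residue field.
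In particular, the residue field is transcendental over $\kappa$.
The restriction of $w$ to $\CC_p(z)$ is then the Gauss norm in a coordinate $u=(z-a)/b$,
where we may take $a,b\in\overline{\QQ}_p$.

The covering is defined over $\overline{\QQ}$.
Choose a finite extension $F$ of the completed maximal unramified extension of $\QQ_p$
over which $X$, the action of $G$ and the coordinate $u$ are defined.
Let $O$ be its valuation ring. The restriction of $w$ to $F(X)$ is again $G$-invariant
with trivial inertia group, so it is unramified over $F(u)$.
Let $\XX$ be the normalization of the $u$-line $\PP^1_O$ in $F(X)$.
It is finite and flat over $\PP^1_O$, and its special fiber $\XX_\kappa$ is integral.
The normalization $\Xb$ of $\XX_\kappa$ is a Galois covering of $\PP^1_\kappa$ with the group $G$.
We use these standard facts.
\begin{enumerate}
\item[(R1)] The covering $\Xb$ branches only over the reductions of the three branch points of $X$.
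This is purity of the branch locus \cite[X.3.1]{SGA1}.
\item[(R2)] If exactly one branch point, of order $e_i$, reduces to a point $c\in\PP^1_\kappa$,
then $p\nmid e_i$ and $\XX$ is \'etale locally over $c$ a Kummer covering of degree $e_i$.
In particular, $\Xb$ is tamely ramified of order $e_i$ there. This is Abhyankar's lemma \cite[XIII.5]{SGA1}.
\item[(R3)] For $\ell\neq p$, the $G$-module $H^1(\Xb,\QQ_\ell)$ is a subquotient of $H^1(X,\QQ_\ell)$.
Indeed, it is a quotient of $H^1(\XX_\kappa,\QQ_\ell)$, and the latter embeds into $H^1(X,\QQ_\ell)$
because specialization of fundamental groups is surjective \cite[X.2.4]{SGA1}.
If $\Xb$ and $X$ have the same genus, then $\XX_\kappa=\Xb$ and $\XX$ is smooth.
\end{enumerate}

Let $Y\to\PP^1$ be a $G$-covering in any characteristic.
Let $I$ be an inertia group over a point $c$, and let $\pi$ be a local parameter at the point it fixes.
For $g\in I\setminus\{1\}$ put $i(g)=\mathrm{ord}\,(g\pi-\pi)$.
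For a class function $\chi$ on $G$, set
\begin{equation}
\delta_c=\frac1{|I|}\sum_{g\neq1}i(g), \qquad
a_c(\chi)=\frac1{|I|}\sum_{g\neq1}i(g)\,\big(\chi(1)-\chi(g)\big),
\end{equation}
and $\delta(Y)=\sum_c\delta_c$. The genus of $Y$ equals $1+180\,(\delta(Y)-2)$.
A non-trivial irreducible character $\chi$ occurs in $H^1(Y,\overline{\QQ}_\ell)$ with the multiplicity
\begin{equation} \label{eq:mult}
m_\chi(Y)=\sum_c a_c(\chi)-2\chi(1);
\end{equation}
see \cite[VI.4]{SerreLF}. If $I$ is tame of order $e$, then $\delta_c=1-1/e$,
and $a_c(\chi)$ is the codimension of the $I$-invariants.

The curve $\Xb$ has genus at least 2. Indeed, curves of genus 1 have solvable automorphism groups,
and $\PGL(2,\kappa)$ does not contain the subgroup $(\ZZ/3\ZZ)^2$ of $G$. By (R3),
\begin{equation} \label{eq:genus}
2<\delta(\Xb)\le\delta(X)=\sum_{i=1}^3\Big(1-\frac1{e_i}\Big)\le\frac{12}5.
\end{equation}
Suppose that the three branch points do not have distinct reductions.
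Then (R1), (R2) and (\ref{eq:genus}) show that $\Xb$ has exactly one wild branch point,
which we call $c$, and at most one other branch point.
The other one is tame, and its order is one of the $e_i$.

We recall some properties of wild inertia groups \cite[IV.2]{SerreLF}.
If $g\in I$ has order $p$, then $i(g)=m+1$ with $m\ge1$ prime to $p$.
All jumps $m\ge1$ of the lower ramification filtration $(I_m)$ are congruent modulo $p$.
If $g$ has order $p^2$, then $i(g^p)>i(g)\ge2$.
An element that multiplies $\pi$ by a root of unity $\zeta$ to first order acts on
$I_m/I_{m+1}\subset\kappa$ as multiplication by $\zeta^{\pm m}$.

\subsection{The case $p=2$}
\label{sec:p2}

We assume that there is an invariant place for $p=2$, and prove that $X$ is a spin covering.
We need the two irreducible characters $\chi_5,\chi'_5$ of degree 5, the character $\chi_{10}$,
and the combination $\psi=\chi_{10}-\chi_5-\chi'_5$. Their values are in Table \ref{t:chars}.

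\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
Cycle type & $1$ & $2^2$ & $3$ & $3^2$ & $4\,2$ & $5$ \\
\hline
$\chi_5$ & $5$ & $1$ & $2$ & $-1$ & $-1$ & $0$ \\
$\chi'_5$ & $5$ & $1$ & $-1$ & $2$ & $-1$ & $0$ \\
$\chi_{10}$ & $10$ & $-2$ & $1$ & $1$ & $0$ & $0$ \\
$\psi$ & $0$ & $-4$ & $0$ & $0$ & $2$ & $0$ \\
\hline
\end{tabular}
\end{center}
\caption{Some characters of $A_6$}
\label{t:chars}
\end{table}

Suppose first that the branch points do not have distinct reductions.
In the representation $\chi_{10}$, the fixed space of any element has codimension at most 8.
Hence $m_{\chi_{10}}(X)\le3\cdot8-20=4$.
The tame branch point of $\Xb$, if present, has odd order and contributes nothing to $\psi$.
By (\ref{eq:mult}) and (R3),
\begin{equation} \label{eq:psi}
a_c(\psi)=m_{\chi_{10}}(\Xb)-m_{\chi_5}(\Xb)-m_{\chi'_5}(\Xb)\le4.
\end{equation}
Besides, (\ref{eq:genus}) reads
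\begin{equation} \label{eq:genus2}
2<\delta_c+\tau\le\frac{12}5, \qquad \mbox{with}\quad \tau\in\Big\{0,\,\frac23,\,\frac45\Big\}.
\end{equation}
The inertia group $I$ at $c$ is an extension of a cyclic group of odd order by a non-trivial 2-group.
For $g\neq1$ in that 2-group, $i(g)$ is even and at least 2.
There are five kinds of such subgroups in $A_6$.
\begin{enumerate}
\item $I=\langle g\rangle$ has order 2. Then $a_c(\psi)=2\,i(g)$, so $i(g)=2$ by (\ref{eq:psi}).
Now $\delta_c=1$ contradicts (\ref{eq:genus2}).
\item $I=\langle g\rangle$ has order 4. Then $\delta_c=\frac14\big(2\,i(g)+i(g^2)\big)$
lies in $\frac12\ZZ$ and is at least 2. This contradicts (\ref{eq:genus2}).
\item $I\cong(\ZZ/2\ZZ)^2$. Then $a_c(\psi)=\sum_{g\neq1}i(g)\ge6$, contrary to (\ref{eq:psi}).
\item $I$ is dihedral of order 8. Let $g\in I$ have order 4.
The four non-central involutions contribute at least 4 to $a_c(\psi)$.
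The powers of $g$ contribute $\frac12\big(i(g^2)-i(g)\big)>0$. This contradicts (\ref{eq:psi}).
\item $I\cong A_4$. The three involutions have $i(g)=m+1$ with the same odd $m$, and $a_c(\psi)=m+1$.
An element of order 3 acts non-trivially on $I_m/I_{m+1}$, so $3\nmid m$.
Thus $m=1$ by (\ref{eq:psi}), and $\delta_c=\frac76$.
Since $\frac76+\frac45<2$, this contradicts (\ref{eq:genus2}).
\end{enumerate}
Therefore the three reductions are distinct. By (R2), all $e_i$ are odd,
$\XX$ is smooth, and $\Xb=\XX_\kappa$ is tamely ramified of orders $e_1,e_2,e_3$.

It remains to determine the lifting invariant.
Let $U\subset\PP^1_\kappa$ be the complement of the three points.
The fundamental group of an affine curve over $\kappa$ has cohomological dimension at most one
\cite{Serre90b}. So the monodromy $\rho:\pi_1(U)\to G$ of $\Xb$ has a lift
$\widetilde\rho:\pi_1(U)\to\widetilde{G}$.
At each of the three points, the restriction of $\rho$ to the local Galois group
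has a unique lift with image of odd order. It differs from $\widetilde\rho$ by a local quadratic character.
That character is given by an Artin--Schreier equation $y^2+y=f_j$,
where $f_j$ is a rational function whose only pole is the point in question.
The equation $y^2+y=f_1+f_2+f_3$ defines a character $\eta$ of $\pi_1(U)$
with the same three local restrictions.

The lift $\eta\widetilde\rho$ has inertia groups of odd order.
It is surjective, because $\widetilde{G}\to G$ does not split.
It therefore defines a $\widetilde{G}$-covering of $\PP^1_\kappa$ that is \'etale over $\Xb$.
The finite \'etale coverings of $\XX$ and of $\XX_\kappa$ form equivalent categories \cite[X.2.1]{SGA1}.
Hence this double covering lifts to $\XX$ together with the action of $\widetilde{G}$,
and $X$ is a spin covering. \qed

\subsection{The case $p=5$}
\label{sec:p5}

Let $X$ be a spin covering, and assume that there is an invariant place for $p=5$.
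We have $e_i\in\{3,5\}$, and some $e_i=5$ by (\ref{eq:genus}).
By (R2), the branch points do not have distinct reductions.
So $\Xb$ has one wild branch point, which we move to $c=\infty$,
and possibly one tame branch point of order 3.

The inertia group $I$ at $c$ is cyclic of order 5 or dihedral of order 10.
Write $i(g)=m+1$ for its elements of order 5. In the cyclic case $\delta_c=(4m+4)/5$.
In the dihedral case $\delta_c=(4m+9)/10$, and $m$ is odd.
If the tame point is present, then some $e_i=3$, and (\ref{eq:genus}) gives $\frac43<\delta_c\le\frac85$.
Otherwise $2<\delta_c\le\frac{12}5$. This leaves three possibilities:
\begin{enumerate}
\item[\refpart{a}] $I$ is cyclic, $m=1$, and the tame point is present;
\item[\refpart{b}] $I$ is dihedral, $m=3$, and there is no tame point;
\item[\refpart{c}] $I$ is cyclic, $m=2$, and there is no tame point.
\end{enumerate}

In the cases \refpart{a} and \refpart{b}, consider the degree 6 covering $\varphi:\Xb/A_5\to\PP^1_\kappa$.
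In the case \refpart{a} we choose the conjugacy class of $A_5$ so that the tame inertia acts by a 3-cycle.
The map $\varphi$ has two poles, of orders 5 and 1.
The different exponent at the first pole is $a_c(\chi_5)$, which equals 8 in the case \refpart{a}
and 10 in the case \refpart{b}. In both cases the different has degree 10, so $\Xb/A_5$ has genus 0.
Choose a coordinate $x$ with the multiple pole at $x=\infty$ and the simple pole at $x=0$.

In the case \refpart{a}, put the tame ramification point at $x=1$. Then
\[
\frac{d\varphi}{dx}=C\,\frac{(x-1)^2}{x^2}, \qquad C\neq0.
\]
The residue $-2C$ at $x=0$ is not zero, which is impossible for a derivative.

In the case \refpart{b} we have $d\varphi/dx=C/x^2$, hence $\varphi=\alpha x^5+\beta-C/x$.
The roots of $\varphi(x)=u$ are the fourth powers of the non-zero roots of
the separable additive polynomial
\[
\alpha\,y^{25}+(\beta-u)\,y^5-C\,y;
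\]
compare with \cite{Abh}. So the monodromy group of $\varphi$ is a subquotient of $\GL(2,\FF_5)$.
The order 480 of this group is not divisible by 9, and we have a contradiction.

In the case \refpart{c} we have $\delta(\Xb)=\frac{12}5=\delta(X)$, so $\XX$ is smooth by (R3).
Specialization of fundamental groups is then surjective,
and it is an isomorphism on the prime-to-5 quotients \cite[X.3.9]{SGA1}.
Hence the unramified double covering of the spin covering $X$ comes from an \'etale covering of $\XX$,
together with the action of $\widetilde{G}$. Its special fiber gives a surjective representation
\[
\rho:\pi_1(\AAA^1_\kappa)\longrightarrow\SL(2,\FF_9)
\]
whose inertia group at $\infty$ is cyclic of order 5, with the jump $m=2$.
Over $\FF_{81}$, the restriction of $\rho$ to the local Galois group at $\infty$ is $\theta\oplus\theta^{-1}$,
where $\theta$ is a character of order 5 with the Swan conductor 2.
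This character is given by an Artin--Schreier equation $y^5-y=f(u)$ with a polynomial $f$,
so it extends to $\pi_1(\AAA^1_\kappa)$.

The sheaf $V=\rho\otimes\theta^{-1}$ on $\AAA^1_\kappa$ is irreducible of rank 2.
At $\infty$ it decomposes as $1\oplus\theta^{-2}$. It therefore has the Swan conductor 2
and a one-dimensional space of invariants there. Let $j:\AAA^1_\kappa\to\PP^1_\kappa$ be the inclusion.
By the Grothendieck--Ogg--Shafarevich formula \cite{Ray65},
the Euler characteristic of $j_*V$ equals $(2-2)+1=1$.
But $H^0$ and $H^2$ of $j_*V$ vanish by irreducibility, so the Euler characteristic is not positive.
This contradiction finishes the proof of Theorem \ref{th:reduction}. \qed

\begin{remark} \rm
Both primes are needed, since the spin covering defined by (\ref{eq:belyi}) is not degenerate at 2.
For arithmetic triangle groups, Theorem \ref{th:reduction} is related to $p$-adic uniformization
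of Shimura curves. The Fuchsian groups $(2,4,5)$ and $(3,3,5)$ have 2-adic and 5-adic counterparts,
respectively; see Andr\'e \cite{Andre} and Kato \cite{Kato}.
The proof above does not use arithmeticity.
\end{remark}

\section{Proofs of the main theorems}

\subsection{Hypergeometric equations}

\begin{propose} \label{th:hpg}
For every $E\in\HH$, the covering $X_E$ is degenerate at $2$.
\end{propose}
\begin{proof}
Let $\GG\subset\GL(n,\CC)$ be the differential Galois group, with $n\le3$.
We may assume that $\GG/\GG^\circ$ is not lower.
Some finite subgroup of $\GG$ meets all components \cite[Lemme 5.11]{BorelS}.
That subgroup is not lower, so $n=3$ and the projective image of $\GG$ contains the Valentiner group.
The latter acts irreducibly on $\mathfrak{sl}_3$.
Hence either $\GG\supset\SL(3,\CC)$, or $\GG^\circ$ consists of scalars.
In the first case $\GG/\GG^\circ$ would be cyclic.
So the projective image of $\GG$ is finite, and it equals $A_6$ by \S \ref{sec:lower}.

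Thus $X_E$ is a cyclic covering of an $A_6$-covering $X\to\PP^1$.
The covering $X$ needs at least three branch points, while confluent equations have only two singularities.
Therefore $E$ is an irreducible $\hpgo32$-equation, and $X$ branches exactly over $0,1,\infty$.
The local monodromy of $E$ at $z=1$ is a pseudo-reflection \cite[\S 2]{BeuHeck}.
Its fixed space in $\mathfrak{sl}_3$ has dimension 4, so its image in $A_6$ has order 2.
Consequently $X$ is not a spin covering, and it is degenerate at 2 by Theorem \ref{th:reduction}.
The decomposition groups of $X_E$ are extensions of those of $X$ by cyclic groups, so they are lower.
\end{proof}

We can now apply Theorem \ref{th:obstr} to the following sets of equations:
\begin{equation} \label{eq:sets}
\begin{array}{ll}
\EE=\LL\cup\HH, & \mbox{with } p=2;\\[2pt]
\EE=\LL\cup\{E_X\}, & \mbox{with } p=2 \mbox{ or } p=5,
\end{array}
\end{equation}
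where $X$ is any $A_6$-covering with three branch points,
and $p$ is chosen by Theorem \ref{th:reduction}.

\subsection{Third order equations}

\begin{proof}[Proof of Theorem $\ref{th:triangle}$, and of \refpart{iii}$\Rightarrow$\refpart{i} in Theorem $\ref{th:main}$]
Let $L$ be the Picard--Vessiot field of the equation $E_0$ of \S \ref{sec:sextics}.
Let $K$ be an $\EE$-tower, with $\EE$ as in (\ref{eq:sets}).
By Theorem \ref{th:obstr}, the group $\Gal(LK/K)$ is not lower.
Its projective image is then the whole Valentiner group, so it acts irreducibly on the solutions of $E_0$.
In particular, it fixes no non-zero solution. Hence no such solution lies in $K$.
\end{proof}

In the same way, Lemma \ref{th:witness} and Theorem \ref{th:obstr} show that $P_0$ stays irreducible
over all these towers, and that $P_1$ stays irreducible over all $(\LL\cup\HH)$-towers.
This proves the claim about (\ref{eq:belyi}).

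\begin{proof}[Proof of \refpart{i}$\Rightarrow$\refpart{ii}$\Rightarrow$\refpart{iii} in Theorem $\ref{th:main}$]
The second implication is obvious. For the first one we follow Klein \cite{Klein79}.
By \S \ref{sec:lower}, the Picard--Vessiot field is a solvable extension of a Galois extension
$L_1$ of $K=\CC(z)$ whose group $\Gamma_1$ is trivial, $A_5$ or $\KG$.
In the trivial case radicals suffice.
Otherwise $\Gamma_1$ has a three-dimensional representation $V$ with an invariant form $Q$ of degree 2 or 4.
The curve $C$ defined by $Q=0$ is the icosahedral conic or Klein's quartic.

The invariants of $\Gamma_1$ in $V\otimes L_1$ form a three-dimensional space over $K$,
and $Q$ takes values in $K$ on it.
The restriction of $Q$ to a two-dimensional subspace has a non-trivial zero
over a solvable Galois extension $K'$ of $K$. We still have $\Gal(L_1K'/K')=\Gamma_1$,
and the zero is a $\Gamma_1$-equivariant point of $C$ over $L_1K'$.
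This point is not constant, because $\Gamma_1$ has no fixed point on $C$.
It gives an equivariant embedding $\CC(C)\subset L_1K'$.
Then $L_1K'=K'\,\CC(C)$, and the coordinate $t$ on $C/\Gamma_1=\PP^1$ lies in $K'$.
Finally, $\CC(C)$ is generated over $\CC(t)$ by quotients of solutions of the corresponding
equation for (\ref{eq:standard}); see \cite[\S 2.3, \S 4.1]{Vid18}.
\end{proof}

\subsection{The general sextic}

By a {\em formula} we mean a function on a non-empty open set in the space $\CC^6$ of monic sextics
that is built from the coefficients and complex constants by finitely many of the permitted operations.
After shrinking the open set, we assume that all intermediate expressions are holomorphic
and that no denominator vanishes.

\begin{proof}[Proof of Theorem $\ref{th:sextic}$]
Let $\EE$ and $p$ be as in (\ref{eq:sets}), and suppose that a formula gives a root of the general sextic.
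Choose a line
\[
P=x^6+\sum_{i=0}^5\,(a_i+b_iz)\,x^i
\]
that meets the open set, such that the 12 numbers $a_i,b_i$ are algebraically independent over $\QQ$.
The restriction of the formula to this line is a root of $P$ that lies in an $\EE$-tower $K$.

There are 12 algebraically independent elements of $\ZZ_p$ that are congruent modulo $p$
to the corresponding coefficients of $P_0$.
Choose an isomorphism $\iota:\CC\to\CC_p$ that maps the numbers $a_i,b_i$ to them.
By Lemma \ref{th:witness}, the splitting field of $P$ is not degenerate at $p$.
By Theorem \ref{th:obstr}, the Galois group of $P$ over $K$ contains $A_6$.
Hence $P$ has no root in $K$, and we have a contradiction.
\end{proof}

Klein's theorem in order two uses a list of standard equations, each with one substitution.
In that form we can exclude all $A_6$-coverings with three branch points at once.

\begin{corollary}
Let $K$ be an $\LL$-tower, let $t_1,\ldots,t_r\in K$ be non-constant,
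and let $X_1,\ldots,X_r$ be any $A_6$-coverings with three branch points.
Substitute $t_i$ for the variable in $\CC(X_i)$.
Then $P_0$ is irreducible over $K^*=K\,\CC(X_1)\cdots\CC(X_r)$.
\end{corollary}
\begin{proof}
We may enlarge $K$ by extensions with lower groups. So we assume that it contains the square root of
the discriminant of $P_0$, and that each extension $K\,\CC(X_i)$ of $K$ is trivial or has the group $A_6$.
Then $\Gal(K^*/K)$ is a power of $A_6$, and every Galois subextension with the group $A_6$
is one of the fields $K\,\CC(X_i)$.
By Theorem \ref{th:obstr}, the splitting field of $P_0$ over $K$ has the simple group $A_6$.
If $P_0$ were reducible over $K^*$, this splitting field would lie in $K^*$.
It would then be equal to some $K\,\CC(X_i)$.
But that field is an $(\LL\cup\{E_{X_i}\})$-tower, so $P_0$ is irreducible over it.
\end{proof}

\begin{remark} \rm \label{rm:limits}
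The method needs one prime at which all substituted coverings are degenerate.
It says nothing about nested formulas that combine spin coverings with the other $A_6$-coverings.
Nor does it treat, in general, algebraic hypergeometric functions of order four or more
whose monodromy groups involve $A_6$, or $A_6$-coverings with more than three branch points.
For instance, $X_0$ is degenerate neither at 2 nor at 5.
For Hilbert's sextic conjecture, the proof of Theorem \ref{th:sextic} gives the following constraint.
Any solution of the general sextic by algebraic functions of one variable
must use a covering that is not degenerate at 2, and a covering that is not degenerate at 5.
\end{remark}

\small

\begin{thebibliography}{BCFN21}

\bibitem[Abh92]{Abh} S.~S.~Abhyankar. Galois theory on the line in nonzero characteristic.
{\em Bull. Amer. Math. Soc.}, 27:68--133, 1992.

\bibitem[And03]{Andre} Y.~Andr\'e. {\em Period mappings and differential equations. From $\CC$ to $\CC_p$}.
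MSJ Memoirs 12, 2003. arXiv:math/0203194.

\bibitem[BCFN21]{BCFN} D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, and J.~Nagloo.
A differential approach to Ax--Schanuel, I. arXiv:2102.03384, 2021.

\bibitem[Ber06]{Berk} M.~Berkenbosch. Algorithms and moduli spaces for differential equations.
In {\em Groupes de Galois arithm\'etiques et diff\'erentiels}, S\'emin. Congr. 13, pages 1--38.
Soc. Math. France, 2006.

\bibitem[BH89]{BeuHeck} F.~Beukers and G.~Heckman. Monodromy for the hypergeometric function ${}_nF_{n-1}$.
{\em Invent. Math.}, 95:325--354, 1989.

\bibitem[Bli17]{Blich} H.~F.~Blichfeldt. {\em Finite collineation groups}. University of Chicago Press, 1917.

\bibitem[BS64]{BorelS} A.~Borel and J.-P.~Serre. Th\'eor\`emes de finitude en cohomologie galoisienne.
{\em Comment. Math. Helv.}, 39:111--164, 1964.

\bibitem[FKW23]{FKW} B.~Farb, M.~Kisin, and J.~Wolfson. Modular functions and resolvent problems.
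With an appendix by N.~Harman. {\em Math. Ann.}, 386, 2023. arXiv:1912.12536.

\bibitem[Fri26]{Fricke} R.~Fricke. {\em Lehrbuch der Algebra}, volume 2. Vieweg, 1926.

\bibitem[FW25]{FW25} B.~Farb and J.~Wolfson.
Essential dimension relative to branched covers of degree at most $n$. arXiv:2510.22786, 2025.

\bibitem[Hil27]{Hilbert} D.~Hilbert. \"Uber die Gleichung neunten Grades.
{\em Math. Ann.}, 97:243--250, 1927.

\bibitem[Kat99]{Kato} F.~Kato. $p$-adic Schwarzian triangle groups of Mumford type.
arXiv:math/9908174, 1999.

\bibitem[Kho14]{Khov} A.~Khovanskii. {\em Topological Galois theory}. Springer, 2014.

\bibitem[Kle77]{Klein77} F.~Klein. \"Uber lineare Differentialgleichungen.
{\em Math. Ann.}, 11:115--118 and 12:167--179, 1877.

\bibitem[Kle79]{Klein79} F.~Klein. \"Uber die Aufl\"osung gewisser Gleichungen vom siebenten und achten Grade.
{\em Math. Ann.}, 15:251--282, 1879.

\bibitem[Kle05]{Klein05} F.~Klein. \"Uber die Aufl\"osung der allgemeinen Gleichungen f\"unften und sechsten Grades.
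{\em J. Reine Angew. Math.}, 129, 1905. Translation by A.~Sutherland, arXiv:1911.02358.

\bibitem[P\'al04]{Pal} A.~P\'al. Solvable points on projective algebraic curves.
{\em Canad. J. Math.}, 56:612--637, 2004.

\bibitem[PS03]{vdPS} M.~van der Put and M.~F.~Singer.
{\em Galois theory of linear differential equations}. Springer, 2003.

\bibitem[PU00]{vdPutU} M.~van der Put and F.~Ulmer. Differential equations and finite groups.
{\em J. Algebra}, 226:920--966, 2000.

\bibitem[Ray65]{Ray65} M.~Raynaud. Caract\'eristique d'Euler--Poincar\'e d'un faisceau et cohomologie
des vari\'et\'es ab\'eliennes. {\em S\'eminaire Bourbaki}, expos\'e 286, 1965.

\bibitem[Ray99]{Ray99} M.~Raynaud. Sp\'ecialisation des rev\^etements en caract\'eristique $p>0$.
{\em Ann. Sci. \'Ecole Norm. Sup.}, 32:87--126, 1999.

\bibitem[Rei25]{Reich} Z.~Reichstein. Hilbert's 13th problem for algebraic groups.
{\em Enseign. Math.}, 71, 2025.

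\bibitem[San21]{Sanabria} C.~Sanabria Malag\'on.
Solutions of algebraic linear ordinary differential equations. arXiv:2104.12007, 2021.

\bibitem[Ser79]{SerreLF} J.-P.~Serre. {\em Local fields}. Springer, 1979.

\bibitem[Ser90a]{Serre90a} J.-P.~Serre. Rel\`evements dans $\widetilde{A}_n$.
{\em C. R. Acad. Sci. Paris}, 311:477--482, 1990.

\bibitem[Ser90b]{Serre90b} J.-P.~Serre. Construction de rev\^etements \'etales de la droite affine
en caract\'eristique $p$. {\em C. R. Acad. Sci. Paris}, 311:341--346, 1990.

\bibitem[SGA1]{SGA1} A.~Grothendieck. {\em Rev\^etements \'etales et groupe fondamental}.
Lecture Notes in Math. 224. Springer, 1971.

\bibitem[Vid18]{Vid18} R.~Vidunas. Darboux evaluations for hypergeometric functions
with the projective monodromy $\PSL(2,\FF_7)$. arXiv:1808.04524, 2018.

\bibitem[Wew03]{Wewers} S.~Wewers. Three point covers with bad reduction.
{\em J. Amer. Math. Soc.}, 16:991--1032, 2003.

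\end{thebibliography}

\end{document}
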